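\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{N}

\title{Torsion and point counts on modular abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the local-global principle for torsion, proved by Katz for elliptic curves, is false for the abelian varieties attached to weight two newforms, and that it fails at every prime. For each prime $\ell\neq 2,3,7$ we construct infinitely many newforms $f$ such that $\ell$ divides $\#A_f(\F_p)$ for every good prime $p$, although no abelian variety isogenous to $A_f$ has a rational point of order $\ell$. The same happens for $\ell=2$ on certain Jacobians $J_0(N)$ of prime level. We also determine the largest torsion order in any isogeny class of $GL_2$-type.
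\end{abstract}
\maketitle

\section{Introduction}

The standard way to bound the torsion of an abelian variety $A$ over a number field $k$ is to count points. The group $A(k)_{\mathrm{tors}}$ injects into $A(\F_\p)$ for all but finitely many primes $\p$, and $\#A(\F_\p)$ depends only on the isogeny class of $A$. Let $b(A)$ be the largest integer that divides $\#A(\F_\p)$ for a set of primes of density one. Let $t(A)$ be the least common multiple of the orders $\#A'(k)_{\mathrm{tors}}$, where $A'$ runs over the abelian varieties $k$-isogenous to $A$. Then $t(A)$ divides $b(A)$, and a question of Lang asks whether they are equal.

In 1981, Katz \cite{Katz} proved that $t(A)=b(A)$ for elliptic curves. He also treated the weaker question of whether $t(A)$ and $b(A)$ have the same prime divisors, with a positive result for surfaces and counterexamples in dimension at least three. Divisibility by the square of a prime on abelian surfaces was studied by Cullinan and Yelton \cite{CY}.

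The abelian varieties closest to elliptic curves are those of $GL_2$-type, for which $\End_k(A)\otimes\Q$ contains a field $F$ of degree $\dim A$. Their Tate modules split into two-dimensional pieces, which is the setting of Katz's proof. The main examples are the simple abelian varieties $A_f$ over $\Q$ attached to newforms $f$ of weight two. Agashe and Stein \cite{AS} use the bound $b(A_f)$ in their computations on the Birch and Swinnerton-Dyer conjecture, and Lang's question for varieties of $GL_2$-type has been taken up by Alessandr\`i and Coppola \cite{AC}. In this paper we answer that question.

We first compute $t(A)$. For a prime $\lambda$ of $F$, let $V_\lambda$ be the $\lambda$-adic representation of $G_k=\Gal(\bar k/k)$ attached to $A$, and put
\begin{equation}\label{nlambda}
n_\lambda:=\min_{g\in G_k}\ \ord_\lambda\det(1-g\mid V_\lambda).
\end{equation}
Suppose that $A=A_f$, where $f=\sum a_nq^n$ has character $\psi$. Then $n_\lambda$ is the largest $n$ for which the Eisenstein congruence $a_p\equiv 1+\psi(p)p\pmod{\lambda^n}$ holds for all but finitely many $p$.

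\begin{theorem}\label{thm1}
Let $A$ be an abelian variety of $GL_2$-type over a number field $k$. Then
\[t(A)=\prod_\lambda \Nm(\lambda)^{n_\lambda},\]
and some abelian variety $k$-isogenous to $A$ has exactly $t(A)$ torsion points over $k$.
\end{theorem}

The existence half is Katz's lattice theorem with $\Z_\ell$ replaced by $\OO_{F,\lambda}$, and a result of this kind appears in \cite{AC}. We include a short proof. The upper bound applies to every member of the isogeny class, whether or not the maximal order of $F$ acts on it.

By Theorem \ref{thm1}, a prime $\ell$ divides $t(A_f)$ exactly when one prime $\lambda\mid\ell$ gives an Eisenstein congruence for almost all $p$. For $\ell$ to divide $b(A_f)$, it is enough that each $p$ satisfies the congruence modulo some $\lambda\mid\ell$, which may vary with $p$. Our main result is that these two conditions are different.

\begin{theorem}\label{thm2}
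Let $\ell\neq2,3,7$ be prime. Let $D>\ell$ be any prime such that $D\equiv3\pmod4$ and $\ell$ splits in $\Q(\sqrt{-D})$. There is a newform $f$ of weight two on $\Gamma_1(D\ell^2)$ with the following properties.
\begin{enumerate}
\item We have $\ell\mid\#A_f(\F_p)$ for every prime $p\neq D,\ell$.
\item No abelian variety $\Q$-isogenous to $A_f$ has a rational point of order $\ell$.
\end{enumerate}
\end{theorem}

There are infinitely many such $D$ for each $\ell$, by Dirichlet's theorem. The first case gives the following.

\begin{Corollary}\label{cor275}
There is a newform $f$ of level $275$ such that $A_f$ has dimension four, $b(A_f)=5$, and $t(A_f)=1$.
\end{Corollary}

At the three excluded primes, the equality $t=b$ fails for a higher power of $\ell$.

\begin{theorem}\label{thm3}
For every prime $\ell$ there is a newform $f$ of weight two such that
\[\ord_\ell b(A_f)>\ord_\ell t(A_f).\]
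For $\ell=3$ one can take $A_f$ to be a surface, and for $\ell=2$ one can take $f$ to have trivial character.
\end{theorem}

In view of Katz's theorem, dimension two is the smallest possible. The newforms in Theorems \ref{thm2} and \ref{thm3} have complex multiplication, and our examples are simple over $\Q$ but not geometrically simple. Our last result shows that the principle also fails for semistable Jacobians, which have no factor with complex multiplication.

\begin{theorem}\label{thm4}
Let $N\equiv3\pmod4$ be a prime such that the class group of $\Q(\sqrt{-N})$ is not cyclic. Then $\#J_0(N)(\F_p)$ is even for every prime $p\nmid 2N$, but no abelian variety $\Q$-isogenous to $J_0(N)$ has a rational point of order two.
\end{theorem}

This applies to the classical examples $N=3299$ and $N=4027$, for which the class groups are $\Z/3\Z\times\Z/9\Z$ and $(\Z/3\Z)^2$.

In Section \ref{Section2} we prove Theorem \ref{thm1} and deduce a criterion for $t(A)\neq b(A)$. Section \ref{Section3} contains the construction behind Theorem \ref{thm2} and Corollary \ref{cor275}. We treat the primes $2$, $3$ and $7$ in Section \ref{Section4}, and the Jacobians $J_0(N)$ in Section \ref{Section5}.

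\section{Torsion in an isogeny class}\label{Section2}

Let $A$ be of $GL_2$-type over $k$, with field $F$. We use the following standard facts (see \cite{RibetRM}). The rational Tate module is $V_\ell=\bigoplus_{\lambda\mid\ell}V_\lambda$, and each $V_\lambda$ has dimension two over $F_\lambda$. For a prime $\p$ of good reduction, the determinant
\[e_\p:=\det(1-\mathrm{Frob}_\p\mid V_\lambda)\]
is an element of $\OO_F$, which is the same for all $\lambda$ not dividing $\Nm(\p)$. Finally,
\begin{equation}\label{count}
\#A(\F_\p)=\Nm_{F/\Q}(e_\p).
\end{equation}
In particular, the numbers $n_\lambda$ are finite and almost all zero. By the Chebotarev density theorem, $n_\lambda$ is the minimum of $\ord_\lambda e_\p$ over the good primes $\p\nmid\ell$. Similarly, $\ord_\ell b(A)$ is the minimum of $\ord_\ell\#A(\F_\p)$ over the same primes.

The next lemma is due to Katz \cite{Katz} when $\OO=\Z_\ell$.

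\begin{Lemma}\label{lattice}
Let $\OO$ be the ring of integers of a finite extension of $\Q_\ell$, with uniformizer $\varpi$. Let $V$ be a two-dimensional vector space over this extension, and let $G\subset GL(V)$ be a compact group such that $\det(1-g)\in\varpi^n\OO$ for all $g\in G$. Then there are lattices $M_2\subset M_1$ in $V$ such that $M_1/M_2$ has length at least $n$, and $(g-1)M_1\subset M_2$ for all $g\in G$.
\end{Lemma}

\begin{proof}
Choose a $G$-stable lattice $M$, and let $J\subset\End(M)$ be the $\OO$-span of the elements $g-1$. We may assume that $J\neq0$. The bilinear form attached to the quadratic form $\det$ is $\tr(xy^*)$, where $y^*$ is the adjugate of $y$. The hypothesis says that $\tr g\equiv1+\det g\pmod{\varpi^n}$ on $G$. Hence, for $g,h\in G$,
\[\tr\big((g-1)(h-1)^*\big)=\det(h)\tr(gh^{-1})-\tr g-\tr h+2\equiv0\pmod{\varpi^n}.\]
It follows that $\det x\in\varpi^n\OO$ for every $x\in J$.

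Let $s$ be maximal with $J\subset\varpi^s\End(M)$. If $2s\geq n$, take $M_1=M$ and $M_2=\varpi^sM$. Otherwise put $m=n-2s$ and $J'=\varpi^{-s}J$, so that $\det$ takes values in $\varpi^m\OO$ on $J'$. Pick $x_0\in J'$ outside $\varpi\End(M)$. There are two bases $u_1,u_2$ and $w_1,w_2$ of $M$ with $x_0u_1=w_1$ and $x_0u_2=\delta w_2$, where $\delta\in\varpi^m\OO$. For $x\in J'$ write
\[xu_1=x_{11}w_1+x_{21}w_2,\qquad xu_2=x_{12}w_1+x_{22}w_2.\]
Up to a unit, $\det(x+x_0)-\det x-\det x_0$ equals $x_{22}+\delta x_{11}$. Therefore $x_{22}\in\varpi^m\OO$, and then $x_{12}x_{21}\in\varpi^m\OO$.

Let $\beta\leq m$ be maximal such that $x_{12}\in\varpi^\beta\OO$ for all $x\in J'$. We claim that $x_{21}\in\varpi^{m-\beta}\OO$ for all $x\in J'$. This is clear if $\beta=m$. If $\beta<m$, then $J'$ is the union of the two subgroups defined by $x_{12}\in\varpi^{\beta+1}\OO$ and by $x_{21}\in\varpi^{m-\beta}\OO$. The first is proper, and no group is the union of two proper subgroups, so the claim follows. Now put
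\[M_1=\OO u_1+\varpi^{-\beta}\OO u_2,\qquad M_2=\varpi^s\big(\OO w_1+\varpi^{m-\beta}\OO w_2\big).\]
Then $JM_1\subset M_2\subset M\subset M_1$, and $M_1/M_2$ has length $\beta+2s+m-\beta=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $f_\lambda$ be the residue degree of $\lambda$, and put $\nu_\ell=\sum_{\lambda\mid\ell}f_\lambda n_\lambda$.

For each of the finitely many $\ell$ with $\nu_\ell>0$, apply Lemma \ref{lattice} to each $V_\lambda$ and take direct sums. This gives $G_k$-stable lattices $T_2\subset T_1$ in $V_\ell$ such that $G_k$ acts trivially on $T_1/T_2$, and $\ell^{\nu_\ell}$ divides $\#(T_1/T_2)$. There is an abelian variety $A'$ isogenous to $A$ whose Tate module is isomorphic to $T_2$ at each of these primes. Since $A'[\ell^\infty]\cong V_\ell/T_2$, the order of $A'(k)_{\mathrm{tors}}$ is divisible by $\prod_\ell\ell^{\nu_\ell}$.

For the upper bound, let $T\subset V_\ell$ be any $G_k$-stable $\Z_\ell$-lattice. Choose $g_1,\dots,g_r\in G_k$ so that, for each $\lambda\mid\ell$, one of them attains the minimum in \eqref{nlambda}. Stack the matrices of $g_1-1,\dots,g_r-1$ on $T$ into one matrix, and let $e$ be the least valuation of its maximal minors. By the theory of elementary divisors, the subgroup of $V_\ell/T$ fixed by all the $g_j$ has order $\ell^e$. (We will see in a moment that $e$ is finite.) By the Cauchy--Binet formula, $\ell^e$ divides every coefficient of
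\[P(X_1,\dots,X_r):=\det\Big(\sum_jX_j(g_j-1)\ \Big|\ V_\ell\Big).\]
Over $\overline{\Q}_\ell$, the polynomial $P$ is a product of quadratic forms $P_\iota$, one for each embedding $\iota\colon F\to\overline\Q_\ell$. If $\iota$ induces $\lambda$, then the coefficient of $X_j^2$ in $P_\iota$ is $\iota\det(g_j-1\mid V_\lambda)$. So $P_\iota$ has a coefficient of valuation $n_\lambda/\ord_\lambda(\ell)$, where $\ell$ has valuation one. By Gauss's lemma, the least valuation of a coefficient is additive in products. As $f_\lambda\ord_\lambda(\ell)$ embeddings induce $\lambda$, we obtain $e\leq\nu_\ell$. Hence $\#(V_\ell/T)^{G_k}$ divides $\ell^{\nu_\ell}$.
\end{proof}

\begin{Corollary}\label{criterion}
We have $\ord_\ell b(A)>\ord_\ell t(A)$ if and only if, for every good prime $\p\nmid\ell$, there is a prime $\lambda\mid\ell$ with $\ord_\lambda e_\p>n_\lambda$. In particular, equality holds if $F$ has only one prime above $\ell$.
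\end{Corollary}

\begin{proof}
By \eqref{count} and Theorem \ref{thm1}, the difference of the two sides is the minimum over $\p$ of $\sum_{\lambda\mid\ell}f_\lambda(\ord_\lambda e_\p-n_\lambda)$. Every term of this sum is nonnegative.
\end{proof}

\section{An explicit construction}\label{Section3}

Let $D>3$ be a prime with $D\equiv3\pmod4$, and let $K=\Q(\sqrt{-D})$. Then $\OO_K^\times=\{\pm1\}$ and the class number of $K$ is odd. Let $\varepsilon$ be a primitive character of $(\OO_K/\mathfrak f)^\times$ with $\varepsilon(-1)=-1$. The rule
\[\xi\big((\alpha)\big)=\alpha\,\varepsilon(\alpha)\]
defines a character of the group of principal ideals prime to $\mathfrak f$. We extend it in any way to a Hecke character $\xi$ of all ideals prime to $\mathfrak f$. By a theorem of Hecke and Shimura (see \cite[\S3]{RibetNeb}), the series $f=\sum_{\mathfrak a}\xi(\mathfrak a)q^{\Nm\mathfrak a}$ is a newform of weight two and level $D\Nm(\mathfrak f)$. The variety $A_f$ is simple over $\Q$, has good reduction away from the level, and is of $GL_2$-type for the coefficient field $F$ of $f$. Comparing Euler factors, we find that for good $p$
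\begin{equation}\label{ep}
e_p=1-a_p+\psi(p)p=\prod_{\p\mid p}\big(1-\xi(\p)\big).
\end{equation}

Now let $\ell<D$ be an odd prime that splits in $K$, say $(\ell)=\mathfrak l\,\bar{\mathfrak l}$. Put $n=\ell-1$. Fix a generator $\gamma$ of $\F_\ell^\times$ and a primitive $n$th root of unity $\zeta$. An element $\alpha\in\OO_K$ prime to $\ell$ has \emph{coordinates} $(x,y)\in(\Z/n\Z)^2$, defined by
\[\alpha\equiv\gamma^x,\qquad\bar\alpha\equiv\gamma^y\pmod{\mathfrak l}.\]
Thus $\bar\alpha$ has coordinates $(y,x)$, and rational integers have $x=y$. Given an even class $v\in\Z/n\Z$, we take
\begin{equation}\label{eps}
\varepsilon(\alpha):=\zeta^{vy-x}.
\end{equation}
Since $-1$ has coordinates $(n/2,n/2)$ and $v$ is even, we have $\varepsilon(-1)=-1$. The conductor of $\varepsilon$ is $(\ell)$ if $v\neq0$, and $\mathfrak l$ if $v=0$.

On principal ideals, $\xi$ takes values in $L:=K(\zeta)$. As $D\nmid n$, this field has degree $2\varphi(n)$, and $\ell$ splits completely in it. For $j\in(\Z/n\Z)^\times$, let $\lambda_j$ and $\lambda_j'$ be the primes of $L$ above $\mathfrak l$ and $\bar{\mathfrak l}$, respectively, modulo which $\zeta\equiv\gamma^j$. These are all the primes of $L$ above $\ell$, and
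\begin{equation}\label{red}
\xi\big((\alpha)\big)\equiv\gamma^{\,x-j(x-vy)}\pmod{\lambda_j},\qquad
\xi\big((\alpha)\big)\equiv\gamma^{\,y-j(x-vy)}\pmod{\lambda'_j}.
\end{equation}

We begin by ruling out Eisenstein congruences.

\begin{Lemma}\label{none}
Let $\lambda$ be a prime of $L$ above $\ell$. If $v=0$, assume that $\lambda\neq\lambda_1$. Then there is a good prime $p$ such that $e_p$ lies in $L$ and is prime to $\lambda$.
\end{Lemma}

\begin{proof}
Let $u(x,y)$ be the exponent in \eqref{red} that belongs to $\lambda$. The hypothesis implies that $u$ is a nonzero linear form. The group $(\Z/n\Z)^2$ is not the union of two proper subgroups, so there is a pair with $u(x,y)\neq0$ and $u(y,x)\neq0$. Each ray class modulo $\ell$ contains infinitely many primes of degree one. We may therefore choose a good prime $p=\alpha\bar\alpha$ such that $\alpha$ has coordinates $(x,y)$. By \eqref{ep},
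\[e_p\equiv\big(1-\gamma^{u(x,y)}\big)\big(1-\gamma^{u(y,x)}\big)\not\equiv0\pmod\lambda.\qedhere\]
\end{proof}

Next we choose $v$ so that every $p$ satisfies the congruence modulo some prime above $\ell$. This is the step that excludes $\ell=2,3,7$.

\begin{Lemma}\label{cover}
Let $n$ be an even positive integer that does not divide $6$. There is a nonzero even class $v\in\Z/n\Z$ with the following property. For all $x,y\in\Z/n\Z$ there is a unit $j$ such that
\[x=j(x-vy)\qquad\text{or}\qquad y=j(y-vx).\]
\end{Lemma}

\begin{proof}
Since $n\nmid6$, there is a prime power $r^s$ exactly dividing $n$ with $s\geq2$ or $r\geq5$. Take $v\equiv0\pmod{n/r^s}$, and take $v\equiv r\pmod{r^s}$ if $s\geq2$, or $v\equiv2\pmod r$ if $s=1$. Then $v$ is nonzero and even.

Two elements of $\Z/n\Z$ differ by a unit exactly when they have the same additive order. Modulo $n/r^s$ both equations hold with $j=1$, so we may work modulo $r^s$.

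Suppose that $s\geq2$. By symmetry we may assume that the order of $x$ is at least that of $y$. Then $y$ is a multiple of $x$, and so $x-ry$ is a unit multiple of $x$.

Suppose that $s=1$. The first equation has no solution only if $(x,y)$ is a nonzero point on one of the lines $x=0$ and $x=2y$. The second has no solution only if $(x,y)$ is a nonzero point on one of the lines $y=0$ and $y=2x$. Since $r\geq5$, these four lines are distinct, and they meet only at the origin.
\end{proof}

The last ingredient lets us pass from principal ideals to arbitrary ones.

\begin{Lemma}\label{class}
Let $\p\nmid\ell$ be a prime of $K$ of order $d$ in the class group, and write $\p^d=(\alpha)$. If $1-\xi((\alpha))$ is not prime to $\ell$, then neither is $1-\xi(\p)$.
\end{Lemma}

\begin{proof}
The number $\xi(\p)$ is a root of $X^d-\alpha\varepsilon(\alpha)$. It suffices to show that this polynomial is irreducible over $L$, since then $1-\xi((\alpha))$ is the norm of $1-\xi(\p)$ from $L(\xi(\p))$ to $L$. As $d$ is odd, Capelli's theorem reduces this to showing that $\alpha\varepsilon(\alpha)$ is not an $r$th power in $L$ for any prime $r\mid d$.

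Suppose that it is. Then $X^r-\alpha$ has a root in a cyclotomic extension of $K$. The element $\alpha$ is not an $r$th power in $K$, because $\p^{d/r}$ is not principal. So the root generates an abelian extension of $K$ of degree $r$, which must contain the $r$th roots of unity. These generate an extension of $K$ of degree prime to $r$, so they lie in $K$. This is impossible, since $r$ is odd and $\OO_K^\times=\{\pm1\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $\ell\neq2,3,7$, the integer $n=\ell-1$ is even and does not divide $6$. Take $v$ as in Lemma \ref{cover}, and let $f$ be a newform obtained from \eqref{eps}. Its level is $D\ell^2$.

Let $p\neq D,\ell$, let $\p\mid p$, and write $\p^d=(\alpha)$ as in Lemma \ref{class}. Then $\bar\p^{\,d}=(\bar\alpha)$. Apply Lemma \ref{cover} to the coordinates of $\alpha$. By \eqref{red}, there is a $j$ such that $\lambda_j$ divides $1-\xi((\alpha))$ or $1-\xi((\bar\alpha))$. By Lemma \ref{class}, one of $1-\xi(\p)$ and $1-\xi(\bar\p)$ is not prime to $\ell$. This argument includes the inert case $\p=\bar\p$. Now \eqref{ep} and \eqref{count} give $\ell\mid\#A_f(\F_p)$.

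Let $\mu$ be a prime of $F$ above $\ell$. Extend it to the compositum $FL$, and let $\lambda$ be the restriction of this extension to $L$. Since $v\neq0$, Lemma \ref{none} provides a good prime $p$ such that $e_p$ is prime to $\lambda$, and hence to $\mu$. Thus $n_\mu=0$ for all $\mu\mid\ell$, and Theorem \ref{thm1} gives $\ell\nmid t(A_f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor275}]
Take $\ell=5$, $D=11$, $v=2$, $\gamma=2$ and $\zeta=i$, and choose $\mathfrak l$ so that $\sqrt{-11}\equiv2\pmod{\mathfrak l}$. The class number is one, so $F\subset L=\Q(i,\sqrt{-11})$. The prime $2$ is inert and has coordinates $(1,1)$. We have $3=\pi\bar\pi$, where $\pi=(1+\sqrt{-11})/2$ has coordinates $(2,1)$. Hence
\[e_2=1-2i,\qquad e_3=(1-\pi)(1+i\bar\pi),\qquad a_3=\frac{(1-i)+(1+i)\sqrt{-11}}2.\]
The values of $e_2$ and $a_3$ show that $F=L$, so $A_f$ has dimension four. Taking norms gives $\#A_f(\F_2)=25$ and $\#A_f(\F_3)=9\cdot5=45$. Thus $b(A_f)$ divides $5$, and Theorem \ref{thm2} completes the proof.
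\end{proof}

\section{The remaining primes}\label{Section4}

Theorem \ref{thm3} follows from Theorem \ref{thm2} and the two propositions in this section. In both of them, the split primes $p$ and the inert primes $p$ satisfy the criterion of Corollary \ref{criterion} at different primes $\lambda$.

\begin{Proposition}\label{threeseven}
Let $(\ell,D)=(3,11)$ or $(7,19)$, and let $f$ be the newform of level $D\ell$ obtained from \eqref{eps} with $v=0$. Then $A_f$ has dimension $2\varphi(\ell-1)$, and
\[\ord_\ell t(A_f)=1,\qquad\ord_\ell b(A_f)\geq2.\]
\end{Proposition}

\begin{proof}
In both cases $K$ has class number one, $\ell$ is split, and $2$ is inert. In particular $F\subset L$. By \eqref{red}, we have $\xi(\mathfrak a)\equiv1\pmod{\lambda_1}$ for every $\mathfrak a$ prime to $\ell$. Together with Lemma \ref{none}, this shows that $\lambda_1$ is the only prime of $L$ above $\ell$ that divides every $e_p$. It is therefore fixed by $\Gal(L/F)$. Since $\ell$ splits completely in $L$, we conclude that $F=L$.

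The completion of $L$ at $\lambda_1$ is $\Q_\ell$, and there $\xi((2))$ is the quotient of $2$ by its Teichm\"uller representative. So $\ord_{\lambda_1}e_2=\ord_\ell(2^{\ell-1}-1)=1$. Thus $n_{\lambda_1}=1$, while $n_\lambda=0$ for the other primes above $\ell$. Theorem \ref{thm1} gives $\ord_\ell t(A_f)=1$.

If a good prime $p$ is split, then both factors in \eqref{ep} are divisible by $\lambda_1$. If it is inert, then its two coordinates are equal, and \eqref{red} shows that $\lambda_1\lambda_1'$ divides $e_p$. In either case $\ell^2\mid\#A_f(\F_p)$.
\end{proof}

For $\ell=2$ we make use of the class group.

\begin{Proposition}\label{two}
There is a newform $f$ of level $529$ and trivial character such that $\ord_2b(A_f)>\ord_2t(A_f)$.
\end{Proposition}

\begin{proof}
Let $K=\Q(\sqrt{-23})$, which has class number three, and let $\varepsilon$ be the quadratic character modulo $\sqrt{-23}$. The resulting newform $f$ has level $23^2$ and trivial character. The three choices of $\xi$ differ by characters $\theta$ of the class group. They are conjugate over $K$, because their values on a nonprincipal ideal are the roots of an irreducible cubic $X^3-\alpha\varepsilon(\alpha)$.

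Fix an embedding $\overline\Q\subset\overline\Q_2$, and normalize the valuation so that $2$ has valuation one. Since $2$ splits, we have $K\subset\Q_2$. Cubing is a bijection on $\Z_2^\times$, so one of the three characters, say $\xi_0$, maps all ideals prime to $46$ into $\Z_2^\times=1+2\Z_2$. The conjugates of $f$ attached to $\xi_0$ and to $\xi_0\theta$, where $\theta\neq1$, define two embeddings $\iota_0,\iota_1\colon F\to\overline\Q_2$. Let $\mu_0,\mu_1$ be the corresponding primes of $F$.

For an inert prime $p$ we have $e_p=1+p$. In particular $\iota_0(e_5)=6$ has valuation one. For an odd split prime $p$, equation \eqref{ep} shows that $\iota_0(e_p)$ has valuation at least two. Hence $\ord_{\mu_0}e_p>n_{\mu_0}$ for all odd split $p$.

The primes above $3$ are not principal, so $\xi_0\theta$ reduces to a nontrivial cube root of unity on each of them. Thus $\iota_1(e_3)$ is a unit and $n_{\mu_1}=0$. Hence $\ord_{\mu_1}e_p>n_{\mu_1}$ for all odd inert $p$. The result now follows from Corollary \ref{criterion}.
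\end{proof}

\section{Modular Jacobians of prime level}\label{Section5}

In this section we use the well-known fact that dihedral forms of weight one are congruent modulo $2$ to forms of weight two and the same level. See Kedlaya and Medvedovsky \cite{KM} for a study of these congruences at prime level.

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $K=\Q(\sqrt{-N})$ and let $\chi$ be its quadratic character. The class number of $K$ is odd. So for each nontrivial character $\theta$ of the class group, the series
\[g_\theta=\sum_{\mathfrak a}\theta(\mathfrak a)q^{\Nm\mathfrak a}\]
is a cuspidal eigenform of weight one, level $N$ and character $\chi$. The theta series $\Theta=\sum_{\alpha\in\OO_K}q^{\alpha\bar\alpha}$ has the same weight, level and character, and $\Theta\equiv1\pmod2$. Thus $g_\theta\Theta$ lies in $S_2(\Gamma_0(N))$ and is congruent to $g_\theta$ modulo $2$. For $p\nmid2N$ we have $p\equiv\chi(p)\pmod2$, so the operators $T_p$ in weights one and two agree on $q$-expansions modulo $2$. By the lifting lemma of Deligne and Serre \cite[Lemme 6.11]{DS}, there is a newform $f_\theta\in S_2(\Gamma_0(N))$ such that
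\[a_p(f_\theta)\equiv a_p(g_\theta)\qquad\text{for all }p\nmid2N,\]
modulo a prime above $2$.

Fix $p\nmid2N$. If $p$ is inert in $K$, then $a_p(g_\theta)=0$ for every $\theta$. If $(p)=\p\bar\p$, then the class of $\p$ does not generate the class group. So there is a nontrivial $\theta$ with $\theta(\p)=1$, and then $a_p(g_\theta)=2$. In either case some number $1+p-a_p(f_\theta)$ is divisible by a prime above $2$. Since $\#J_0(N)(\F_p)$ is the product of $1+p-a_p(f)$ over all newforms $f\in S_2(\Gamma_0(N))$, it is even.

Suppose that an abelian variety isogenous to $J_0(N)$ has a rational point of order two. The semisimplification of the $2$-torsion is an isogeny invariant, so $J_0(N)[2]$ has a trivial composition factor. Then the representation attached to some maximal ideal of the Hecke algebra, of residue characteristic $2$, is reducible. By Mazur \cite[II.14 and II.9.7]{Mazur}, such an ideal is Eisenstein, and its residue characteristic divides the numerator of $(N-1)/12$. This numerator is odd when $N\equiv3\pmod4$, which is a contradiction.
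\end{proof}

\begin{remark}
We do not claim that the forms $f_\theta$ lie in one Galois orbit. Thus our results do not decide whether the conclusion of Theorem \ref{thm2} can hold for a single newform without complex multiplication, or for a single newform when $\ell=2$, $3$ or $7$.
\end{remark}

\end{document}
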